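\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\nabla}
\newcommand{\GK}{\mathcal{GK}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hM}{\hat{M}}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

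\begin{document}

\title[Contractibility of generalized K\"ahler classes]{Generalized K\"ahler-Ricci flow and the contractibility of generalized K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every generalized K\"ahler class of symplectic type on a compact manifold is contractible, with no restriction on the dimension, the Poisson tensor or the canonical bundle. The proof uses a twisted generalized K\"ahler-Ricci flow on the product with an elliptic curve.
\end{abstract}


\maketitle

\section{Introduction}

Generalized K\"ahler structures were found by Gates, Hull and Ro\v{c}ek \cite{GHR} as targets for supersymmetric sigma models, and were placed within Hitchin's generalized geometry by Gualtieri \cite{GuaGK}. Such a structure is a metric $g$ with two orthogonal complex structures $I, J$, whose Bismut torsions are closed and opposite. The tensor $\sigma = \frac12 [I,J] g^{-1}$ is then the real part of a holomorphic Poisson structure for both $I$ and $J$ \cite{AGG, HitPoisson}.

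We study the structures of \emph{symplectic type}. They include all K\"ahler structures and all nondegenerate generalized K\"ahler structures, and they exist on every compact K\"ahler Poisson manifold \cite{Goto}. Given a compact connected holomorphic Poisson manifold $(M, I, \sigma)$, a structure of symplectic type is the same as a real two-form $F$ such that
\begin{align} \label{MC}
dF = 0, \qquad F(X, IX) > 0 \ \text{ for } X \neq 0, \qquad I^* F + F I + F \sigma F = 0.
\end{align}
The second complex structure is $J = I + \sigma F$. Let $\GK_{\sigma,\alpha}$ be the set of solutions in a de Rham class $\alpha$, with the $C^\infty$ topology. Its connected components are the \emph{generalized K\"ahler classes} \cite{ASU, GS}. If $\sigma = 0$ this is the convex set of K\"ahler forms in $\alpha$. In general (\ref{MC}) is quadratic, and one moves inside a class by Hamiltonian flows rather than by adding potentials. Thus a class resembles an open subset of a group of Hamiltonian diffeomorphisms, and its topology is not evident.

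Streets \cite{SND} proposed to classify these structures with the generalized K\"ahler-Ricci flow (GKRF) of \cite{STGK}, and proved long time existence and weak convergence on nondegenerate surfaces. This was extended to higher dimensions in \cite{AS}. Apostolov, Fu, Streets and Ustinovskiy \cite{AFSU} proved smooth convergence in the class of a Calabi-Yau metric, and deduced that this class is contractible. They conjectured that the space of canonical deformations of any generalized K\"ahler structure is contractible. Recently Streets \cite{SK} completed the Calabi-Yau case by showing that there is only one class with given cohomological data. See also \cite{GJS} for Bismut-flat backgrounds. Each of these arguments contracts the class onto a canonical metric. On a general manifold there is no such metric, and the flow leaves the class at once and may become singular. Our main theorem is that the conclusion holds regardless.

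\begin{thm} \label{main}
Let $(M, I, \sigma)$ be a compact holomorphic Poisson manifold and let $\alpha \in H^2(M,\mathbb R)$. Then every generalized K\"ahler class in $\GK_{\sigma,\alpha}$ is contractible.
\end{thm}

\begin{cor} \label{fano}
If $M$ is Fano, every path component of $\bigcup_{\tau > 0} \GK_{\sigma, \tau c_1(M)}$ is weakly contractible. In particular, on a Fano manifold with $b_2 = 1$ the conjecture of \cite{AFSU} holds, up to weak homotopy equivalence, for all structures of symplectic type.
\end{cor}

\begin{cor} \label{mabuchi}
The closed one-form of \cite{ASU} which defines the generalized Mabuchi energy is exact on every class. The Hamiltonian diffeomorphism generated by a path in a class depends only on the endpoints of the path.
\end{cor}

\begin{rmk}
\begin{enumerate}
\item The structure may change type, and $\sigma$ may be arbitrarily singular. No stability is assumed in Corollary \ref{fano}.
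\item Canonical deformations are generated by closed two-forms, and those which preserve the class are generated by exact ones. Thus Theorem \ref{main} settles the exact part of the conjecture of \cite{AFSU} in symplectic type. We do not treat other types, nor, beyond Corollary \ref{fano}, the finitely many directions which move $\alpha$.
\item We do not prove that $\GK_{\sigma,\alpha}$ is connected. It is suggested in \cite{SK} that this may fail.
\end{enumerate}
\end{rmk}

The proof uses the flow only for short times. As in the K\"ahler theory of Semmes \cite{Semmes} and Donaldson \cite{Don}, a loop in a class can be suspended to a structure on $M \times T^2$, on which the Hamiltonian $u$ of the loop becomes a moment map. We run GKRF there, twisted by a very large exact form pulled back from $T^2$. This is a parabolic version of Berman's zero temperature limit \cite{Berman}, and it drives the loop towards a geodesic for the formal Mabuchi metric of \cite{ASU}. We have no uniform control of the metric in this limit. However, the angle between $I$ and $J$ stays bounded, and this gives a uniform lower bound for a twisted scalar curvature. Combining that bound with a monotonicity property of taming forms, we prove a pointwise inequality for the moment map of every suspension (Proposition \ref{key}). Inserting the inequality back into the flow deforms any family of loops to one whose Hamiltonians are nonpositive with almost vanishing mean. Both properties persist under the GKRF on $M$, and a continuity argument shows that this flow makes such loops small in $C^\infty$.

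In \S \ref{background} we fix notation and state the results on the flow that we use. In \S \ref{structure} we discuss Hamiltonian deformations and suspensions. The estimates for the twisted flow are in \S \ref{flow}, and \S \ref{proof} contains the proofs of Theorem \ref{main} and its corollaries.

\section{Background} \label{background}

\subsection{Notation and conventions}

We regard two-forms and bivectors as bundle maps, so that $FX = \iota_X F$. We write $\omega_I = g(I\cdot,\cdot)$ and $d^c_I v = - dv \circ I$. If $F$ is nondegenerate and $\dim_{\mathbb C} M = n$ we set $dV_F = F^n/n!$ and $\tr_F K = \frac12 \tr (F^{-1} K)$. The mean of a function $v$ for $dV_F$ is denoted $\IP{v}_F$.

Let $F$ be a symplectic form taming $I$. Let $g$ and $b$ be the symmetric and skew parts of $F(\cdot, I \cdot)$, and put $J = - F^{-1} I^* F$ and $\sigma = (J - I) F^{-1}$. Then $F$ tames $J$, its $(1,1)$-parts for $I$ and $J$ are $\omega_I$ and $\omega_J$, and
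\begin{align} \label{linalg}
g = - \tfrac12 F (I + J), \qquad b = \tfrac12 F (I - J), \qquad 2 F^{-1} = \omega_I^{-1} + \omega_J^{-1}, \qquad \sigma = \tfrac12 [I,J] g^{-1}.
\end{align}
If $\sigma$ is holomorphic Poisson then $J$ is integrable and $(g,I,J)$ is generalized K\"ahler \cite{GuaBranes}. Its Bismut connections are $\N^I = \N + \frac12 H$ and $\N^J = \N - \frac12 H$, where $\N$ is the Levi-Civita connection and $H = - db$. We denote their Ricci forms by $\rho_I, \rho_J$, and the Lee forms by $\theta_I, \theta_J$. The symbols $\mu_I, \mu_J$ stand for the measures defined by local holomorphic volume forms for $I, J$.

The role of the angle function of \cite{SND} is played by
\begin{align} \label{phi}
\phi = \log \frac{dV_g}{dV_F} = \tfrac12 \log \det \tfrac12 (I + J) = - \tfrac12 \log \det (1 + g^{-1} b) \leq 0.
\end{align}
A lower bound for $\phi$ bounds $\brs{b}_g$ and $\brs{F}_g$. We also use the volume form $\nu = e^{-2\phi} dV_g$. If $F$ and $F'$ are any two taming symplectic forms, then $dV_{g + g'} \leq dV_{F + F'}$ by (\ref{phi}), and so
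\begin{align} \label{mass}
\int_M \tr_{g'} g \ dV_{g'} \leq C_n \int_M (F + F')^n,
\end{align}
which is a cohomological constant.

Finally, a compact complex manifold with a taming symplectic form is K\"ahler, by a theorem of Chen and Zheng \cite[Corollary 2]{CZ}. So $(M,I)$ and $(M,J)$ are K\"ahler, and satisfy the $dd^c$-lemma.

\subsection{Generalized K\"ahler-Ricci flow}

We work in the $I$-fixed gauge, where the flow is
\begin{align} \label{GKRF}
\del_t F = - 2 \rho_I.
\end{align}
Its $(1,1)$-part is pluriclosed flow, and it preserves (\ref{MC}) \cite{ASUtoric, STGK}. We write $\RR_t F$ for the solution at time $t$, which lies in the class $[F] - 4 \pi t c_1$. For a generalized K\"ahler structure of any type, $\rho_I$ has type $(1,1)$ for $J$, and by \cite{GS, STGK} the flow satisfies
\begin{gather} \label{GRF}
\begin{split}
\del_t g &= - 2 \Rc + \tfrac12 H^2 - L_{\theta_I^\sharp} g, \qquad \del_t H = \Delta_d H - L_{\theta_I^\sharp} H,\\
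\del_t J &= L_{\theta_J^\sharp - \theta_I^\sharp} J = - 2 \sigma \rho_I.
\end{split}
\end{gather}
Let $\Delta v = \tr_{\omega_I} dd^c_I v = \Delta_g v - \IP{\theta_I, dv}$ be the Chern Laplacian and $\square = \del_t - \Delta$. Let $h$ be a background metric, $\xi$ a nonvanishing holomorphic one-form, and $v$ a solution of $\square v = 0$. Then along pluriclosed flow (\cite{SBI}, \cite[\S 4]{SND})
\begin{gather} \label{standard}
\begin{split}
\square \log (dV_g / \mu_I) &= \tfrac13 \brs{H}^2, \qquad \square \log \brs{\xi}^2 \leq 0,\\
\square \log \tr_g h &\leq C \tr_g h, \qquad \square \brs{\N v}^2 \leq - 2 \brs{\N^2 v}^2.
\end{split}
\end{gather}
Write $\dv_\phi = e^\phi \dv e^{-\phi}$ and $\Delta_\phi = \dv_\phi \N$, and set
\begin{align*}
R^\phi = R - \tfrac1{12} \brs{H}^2 + 2 \Delta_g \phi - \brs{\N \phi}^2, \qquad E = \Rc - \tfrac14 H^2 + \N^2 \phi.
\end{align*}
It is shown in \cite{Sscalar} that if $\square \phi = \frac16 \brs{H}^2$, then for every function $v$
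\begin{align} \label{scalar}
\square R^\phi = 2 \brs{E}^2 + \tfrac12 \brs{\dv_\phi H}^2, \qquad \frac{d}{dt} \int v \, e^{-\phi} dV_g = \int (\square v - R^\phi v) \, e^{-\phi} dV_g.
\end{align}
Under the same hypothesis, by \cite[\S 2]{SK},
\begin{align} \label{nuev}
\del_t \log \nu = - R^\phi - \brs{\theta_I - d\phi}^2.
\end{align}

We rely on the following regularity and existence theorems.

\begin{thm}[\cite{JS, SBI}] \label{regularity}
Let $F_t$ solve (\ref{GKRF}) on $[0,T]$, $T \leq 1$, with $A^{-1} h \leq g \leq A h$ and $\brs{b} \leq A$. Then $|\N_h^j g| \leq C(A,h,j)\, t^{-j/2}$ for all $j$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{SK}}] \label{existence}
On a compact K\"ahler manifold, pluriclosed flow exists as long as its Aeppli class contains a Hermitian metric.
\end{thm}

The Aeppli classes which contain a metric are the K\"ahler classes \cite[Lemma 2.1]{SK}. Thus the existence time of (\ref{GKRF}) depends only on $[F]$. We also need two ingredients of the proof of Theorem \ref{existence}, namely the Gaussian bound and the weighted Sobolev and Moser estimates of \cite[\S 2]{SK}. They do not use the flow equation.

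\begin{prop}[\cite{SK}] \label{tools}
Let $h$ be a K\"ahler metric on a compact manifold, and let $\tilde\omega_t$ be a smooth family of K\"ahler forms on $[0,T]$, $T \leq 1$. Let $\omega_t = \tilde\omega_t + \delb \beta_t + \del \bar\beta_t + dd^c f_t$, $t \in [0,T)$, be a smooth family of metrics, and let $\bar f$ be the mean of $f$ for $dV_h$.
\begin{enumerate}
\item If $\brs{\beta}_g$ is bounded, so are $\int |f - \bar f| \, dV_h$ and, for each $A > 0$, $\int e^{A (f - \bar f)} dV_h$.
\item Put $\Lambda = \tr_g h$. Suppose that $dV_g / dV_h$ is bounded above, that $\Lambda$ is bounded in every $L^p(h)$, and that $\square \Lambda \leq C (1 + \Lambda) \Lambda$. Suppose that for some bounded function $\phi$ one has $\frac{d}{dt} \int v e^{-\phi} dV_g \leq \int (\square v + C v) e^{-\phi} dV_g$ for all $v \geq 0$. Then $\Lambda$ is bounded.
\end{enumerate}
\end{prop}

\section{Generalized K\"ahler structures of symplectic type} \label{structure}

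\subsection{Hamiltonian deformations}

For a function $v$ put $X_v = - \sigma\, dv$. Then
\begin{align} \label{ham}
L_{X_v} \sigma = 0, \qquad L_{X_v} J = \sigma\, dd^c_J v, \qquad \iota_{X_v} F = d^c_J v - d^c_I v.
\end{align}
If $K$ is a variation of $F$ through solutions of (\ref{MC}), then $J^* K + K J = 0$, so $K$ has type $(1,1)$ for $J$. The variation of $J$ is $\sigma K$, and hence for fixed $v$
\begin{align} \label{vardc}
\delta_K (dd^c_J v) = L_{X_v} K.
\end{align}
By the $dd^c$-lemma a smooth path in $\GK_{\sigma,\alpha}$ satisfies $\del_s F = dd^c_J u$. We call $u$ its \emph{Hamiltonian}. It is unique up to a function of $s$.

We recall two cases of the flow construction of \cite{GuaBranes, HitDP}. Suppose that $K$ is a closed form of type $(1,1)$ for $J$, and that $Y$ is a vector field preserving $\sigma$ with $L_Y J = \sigma K$. If $\psi_t$ is the flow of $Y$, then $F + \int_0^t \psi_{t'}^* K \, dt'$ solves (\ref{MC}) for small $t$. First, taking $Y = X_v$ shows that every $dd^c_J v$ is tangent to a path in $\GK_{\sigma,\alpha}$. Second, fix a volume form $\mu$, let $K$ be given locally by $dd^c_J \log (\mu_J / \mu)$, and let $Y$ be the modular vector field of $\mu$. This defines structures
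\begin{align*}
\Sh_t F \in \GK_{\sigma, \alpha + 4 \pi t c_1},
\end{align*}
depending smoothly on $(t,F)$, for $F$ in a compact family and $t$ small. Note that $\RR_t \Sh_t F$ is a path in the class of $F$.

\begin{lemma} \label{manifold}
$\GK_{\sigma,\alpha}$ is a smooth Fr\'echet manifold modelled on $C^\infty(M)/\mathbb R$.
\begin{proof}
We use Kuranishi's method. Fix $F$ and a K\"ahler metric on $(M,J)$. For $B$ small and exact, $F + B$ solves (\ref{MC}) if and only if $J^* B + B J + B \sigma B = 0$. Hodge theory gives an operator $G$ of order zero, with values in exact primitive real two-forms, such that every exact real $B$ is $dd^c_J f - G(J^* B + B J)$ for a unique $f$ of mean zero. Thus every solution satisfies
\begin{align*}
B = dd^c_J f + G (B \sigma B).
\end{align*}
For $f$ small in a high Sobolev norm this equation has a unique small solution $B(f)$, which is analytic in $f$. By elliptic regularity $B(f)$ is smooth if $f$ is, with smooth dependence. Also $f$ is recovered from the trace of $B(f)$.

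It remains to show that $\mathcal O(f) = J^* B(f) + B(f) J + B(f) \sigma B(f)$ vanishes near $0$. If not, let $\mathcal O_j$ be the first nonzero term of its Taylor series. For smooth $v$ of mean zero, a path in $\GK_{\sigma,\alpha}$ tangent to $dd^c_J v$ has the form $F + B(f_s)$ with $f_s = s v + O(s^2)$ and $\mathcal O(f_s) = 0$. Hence $\mathcal O_j(v) = 0$ on a dense set, a contradiction.
\end{proof}
\end{lemma}

In particular, continuous families in $\GK_{\sigma,\alpha}$ can be approximated by smooth ones.

\begin{lemma} \label{flat}
Let $F \in \GK_{\sigma,\alpha}$ depend smoothly on $(s,\lambda)$, with Hamiltonians $u$ and $v$ in these two directions. Put $D_s = \del_s - L_{X_u}$, $D_\lambda = \del_\lambda - L_{X_v}$ and $\kappa = \del_\lambda u - \del_s v - X_v u$. Then:
\begin{enumerate}
\item $D_\lambda J = 0$ and $D_\lambda \nu = (\Delta v) \nu$.
\item $\kappa$ is constant on $M$ and equals $\del_\lambda \IP{u}_F - \del_s \IP{v}_F$. Moreover $[D_\lambda, D_s] = 0$.
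\end{enumerate}
\begin{proof}
By (\ref{ham}), $D_\lambda J = 0$ and $D_\lambda F = dd^c_I v$. As $\nu = (dV_F)^2 / dV_g$ and $\omega_J$ is the $(1,1)$-part of $F$, the logarithmic derivative of $\nu$ is $(2 \tr_F - \tr_{\omega_J})\, dd^c_I v$. This is $\Delta v$ by (\ref{linalg}).

By (\ref{ham}) and (\ref{vardc}), $L_{X_u} dd^c_J v = dd^c_J (X_u v) + L_{X_v} dd^c_J u$. So $\del_\lambda \del_s F = \del_s \del_\lambda F$ reads $dd^c_J \kappa = 0$, and $\kappa$ is constant. Hence $[D_\lambda, D_s] = - L_{X_\kappa} = 0$. Integration by parts gives $\IP{u \tr_F dd^c_J v}_F = - \IP{du (I F^{-1} dv)}_F$. Since $\sigma = - I F^{-1} - F^{-1} I^*$, it follows that
\begin{align*}
\IP{u \tr_F dd^c_J v - v \tr_F dd^c_J u}_F = \IP{du(\sigma\, dv)}_F = - \IP{X_v u}_F,
\end{align*}
which gives the value of $\kappa$.
\end{proof}
\end{lemma}

\subsection{Torsion and curvature identities}

The first identity below is a form of the transgression formulas of \cite{AFSU, ASUtoric}. We give a proof in our conventions.

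\begin{lemma} \label{identities}
A structure of symplectic type satisfies
\begin{align*}
- 2 \rho_I = dd^c_J \log (\nu / \mu_J), \qquad R^\phi = \tr E + \tfrac12 (\dv_\phi H)_{jk} b^{jk}.
\end{align*}
The first formula also holds with $I$ and $J$ interchanged.
\begin{proof}
Write $g(H_Z Y, \cdot) = H(Z,Y,\cdot)$, and let $P$ be the projection onto $T^{1,0}_J$. Since $I + J$ is invertible, $P$ maps $T^{1,0}_I$ isomorphically to $T^{1,0}_J$. It carries $g$ to a Hermitian metric with volume form $dV_g / \det \frac12 (I + J) = \nu$. Let $Z$ and $Y$ be sections of $T^{0,1}_J$ and $T^{1,0}_I$. As $H$ has no $(0,3)$-part,
\begin{align*}
P [Z, PY] = P \N^J_Z Y + P H_Z P Y = P \N^J_Z Y + P H_Z Y = P \N^I_Z Y.
\end{align*}
So $P$ carries $\N^I$ to the Chern connection of that metric, which proves the first formula.

Put $S = I + J$. Then $\N^I_Z S = [H_Z, J]$, $J S^{-1} = S^{-1} I$ and $g^{-1} b = - S^{-1} (I - J)$. Hence
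\begin{align*}
Z \phi = \tfrac12 \tr \left( S^{-1} [H_Z, J] \right) = \tfrac12 \tr \left( H_Z S^{-1} (I - J) \right) = \tfrac12 Z^i H_{ijk} b^{jk}.
\end{align*}
Taking the divergence and using $db = - H$ gives $\Delta_\phi \phi = \frac12 (\dv_\phi H)_{jk} b^{jk} - \frac16 \brs{H}^2$. The second formula follows, because $R^\phi = \tr E + \Delta_\phi \phi + \frac16 \brs{H}^2$.
\end{proof}
\end{lemma}

\subsection{Suspension of loops}

Let $\hM = M \times \mathbb C / (\mathbb Z + \sqrt{-1}\, \mathbb Z)$, with coordinate $z = s + \sqrt{-1}\, r$ on the second factor. Give $\hM$ the product complex structure, still called $I$, and the Poisson tensor $\sigma$ along $M$.

\begin{defn}
A \emph{suspension} is a solution $\hF$ of (\ref{MC}) on $\hM$, together with a function $u$ on $M \times \mathbb R$ such that $\iota_{\del_r} \hF = - du$ and $u(x, s+1) = u(x,s) + a$ for a constant $a$. We write $F_s$ and $u_s$ for the restrictions to $M \times \{s\}$, and set
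\begin{align*}
m(s) = \IP{u_s}_{F_s}, \qquad \EE = \int_0^1 m(s) \, ds.
\end{align*}
\end{defn}

\begin{lemma} \label{suspension}
The slices $F_s$ of a suspension form a loop in some $\GK_{\sigma,\alpha}$, with Hamiltonian $u$. Every smooth compact family of loops arises from a smooth family of suspensions. The tensor $J$ and the function $\phi$ of $\hF$ restrict to those of $F_s$. Moreover $c = \del_s u - |F_s^{-1} du_s|^2$ is positive, and on $\hM$
\begin{gather*}
\brs{ds}^2 = c^{-1}, \qquad \IP{du, ds} = 1, \qquad \brs{\del_s}^2 = \del_s u, \qquad dV_{\hF} = c \, dV_{F_s} \, ds \, dr,\\
\N s = \hF^{-1} dr, \qquad \N r = - \hF^{-1} ds, \qquad L_{\del_s} \hF = dd^c_J u.
\end{gather*}
\begin{proof}
Write $\hF = F_s + ds \wedge \xi_s + du \wedge dr$, with $\xi_s$ a one-form on $M$. This is closed if and only if $dF_s = 0$ and $\del_s F_s = d \xi_s$. The $\hF$-orthogonal complement of $TM$ is spanned by
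\begin{align*}
e_1 = \del_s - F_s^{-1} \xi_s, \qquad e_2 = \del_r + F_s^{-1} du_s,
\end{align*}
and $\hF^{-1}$ is the sum of $F_s^{-1}$ and a multiple of $e_1 \wedge e_2$. The Poisson tensor $- I \hF^{-1} - \hF^{-1} I^*$ annihilates $ds$ and $dr$ exactly when this plane is complex. That means $e_2 = I e_1$, or $\xi_s = d^c_{J_s} u_s$. In this case the Poisson tensor is that of $F_s$, and $\hF(e_1,e_2) = du(e_1) = c$. So $\hF$ tames $I$ if and only if the slices do and $c > 0$. Given a family of loops we achieve $c > 0$ by adding $as$ to periodic Hamiltonians, with $a$ large. The remaining claims are read off from the orthogonal splitting, together with $\iota_{\del_s} \hF = - \hF I \del_r = J^* \hF \del_r = d^c_J u$.
\end{proof}
\end{lemma}

Thus $u$ increases in $s$ at every point of $M$. The next two lemmas hold for all suspensions, with no regularity assumed.

\begin{lemma} \label{gradient}
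Let $F'$ be a taming symplectic form on $M$ in the class of the slices, with metric $g'$. If the functions $\phi$ of $\hF$ and $F'$ are at least $-A$, then
\begin{align*}
\big\langle \brs{du_s}_{g'} \big\rangle_{F'} \leq C(A) \IP{\del_s u}_{F'}^{1/2}.
\end{align*}
\begin{proof}
We have $\brs{du_s}^2_{g_s} \leq C |F_s^{-1} du_s|^2_{g_s} \leq C \del_s u$, and so $\brs{du_s}^2_{g'} \leq C\, \del_s u \, \tr_{g'} g_s$. Now apply the Cauchy-Schwarz inequality and (\ref{mass}).
\end{proof}
\end{lemma}

\begin{lemma} \label{monotone}
One has $m'(s) = \IP{c}_{F_s}$. If $\brs{u} \leq L$ on $M \times [0,1]$, then for $s, s', s_0 \in [0,1]$ and $0 < \tau \leq \frac12$,
\begin{align*}
(s - s_0) \left( \IP{u_s}_{(1-\tau) F_s + \tau F_{s'}} - m(s_0) \right) \geq - 2 L \brs{s' - s_0}.
\end{align*}
\begin{proof}
Let $\Omega$ be any taming symplectic form on $M \times \mathbb C$ with $\iota_{\del_r} \Omega = - dU$. Then $d(U \Omega^n) = - \iota_{\del_r} \Omega^{n+1} / (n+1)$, so
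\begin{align} \label{DH}
\frac{d}{ds} \int_{M \times \{s\}} U \, \Omega^n = \frac{1}{n+1} \int_{M \times \{s\}} \iota_{\del_r} \iota_{\del_s} \Omega^{n+1} > 0.
\end{align}
For $\Omega = \hF$ this is the first claim. For the second we may assume $s \neq s_0$. Let $\Omega_1, \Omega_2$ be the pullbacks of $\hF$ by the holomorphic maps $z \mapsto s_0 + (s - s_0) z$ and $z \mapsto s_0 + (s' - s_0) z$, and take $\Omega = (1-\tau) \Omega_1 + \tau \Omega_2$. Comparing the slices $z = 0$ and $z = 1$ gives, with $F' = (1-\tau) F_s + \tau F_{s'}$,
\begin{align*}
(1 - \tau)(s - s_0) \left( \IP{u_s}_{F'} - m(s_0) \right) + \tau (s' - s_0) \left( \IP{u_{s'}}_{F'} - m(s_0) \right) \geq 0.
\end{align*}
The lemma follows since $\tau \leq 1 - \tau$.
\end{proof}
\end{lemma}

\section{Twisted generalized K\"ahler-Ricci flow} \label{flow}

Given a smooth function $W(s)$ of period one, we evolve a suspension by
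\begin{align} \label{twisted}
\del_t \hF = - 2 \rho_I + W'' \, ds \wedge dr.
\end{align}
In this section all tensors and operators are those of $\hM$ unless stated otherwise. The new term equals both $dd^c_I W$ and $dd^c_J W$. It adds $\chi = W'' (ds^2 + dr^2)$ to $\del_t g$, and nothing to $\del_t H$. We put $p = \frac12 \tr \chi = W'' \brs{ds}^2$. Since the twisting has order zero, short time existence, uniqueness and smooth dependence on the data hold as for pluriclosed flow.

\subsection{Evolution equations and existence}

\begin{lemma} \label{preserved}
Equation (\ref{twisted}) preserves suspensions.
\begin{proof}
We follow \cite{STGK}. Solve the twisted pluriclosed flows of $(g,I)$ and $(g,J)$ separately, and pull each back by the flow of its Lee vector field. As $z$ is holomorphic for both $I$ and $J$, in each case the metric, the three-form $H$ and the torus-valued map $z$ satisfy
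\begin{align*}
\del_t g = - 2 \Rc + \tfrac12 H^2 + z^* \chi, \qquad \del_t H = \Delta_d H, \qquad \del_t z = \Delta_g z,
\end{align*}
with the same initial data. This system is parabolic modulo diffeomorphisms, so the solutions agree. In the $I$-fixed gauge we get, for a short time, generalized K\"ahler structures $(g_t, I, J_t)$ for which $z$ is $J_t$-holomorphic and $J_t$ evolves as in (\ref{GRF}).

The right side $K$ of (\ref{twisted}) is then of type $(1,1)$ for $J_t$, and $\del_t J = \frac12 [I,J] g^{-1} K$. Together with $2 \del_t g = I^* K - K I$ this shows that $-2 g (I + J)^{-1}$ has derivative $K$, so it equals $\hF$. Then $(J - I) \hF^{-1}$ is constant in time. Thus (\ref{MC}) persists for a short time, and being a closed condition it persists as long as the solution exists. Finally, $\del_r$-invariance is preserved by uniqueness, and $[\iota_{\del_r} \hF]$ is constant because $c_1(\hM)$ is pulled back from $M$.
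\end{proof}
\end{lemma}

\begin{lemma} \label{linearized}
Let a solution of (\ref{twisted}) and its twisting $W$ depend smoothly on a parameter $\lambda$, with de Rham class independent of $\lambda$. Then any Hamiltonian $v$ in the direction $\lambda$ at $t = 0$ extends to a Hamiltonian at all times satisfying $\square v = \del_\lambda W$. If there are two parameters and both Hamiltonians are so extended, the constant $\kappa$ of Lemma \ref{flat} is independent of $t$. The same holds for (\ref{GKRF}) on $M$, with $W = 0$.
\begin{proof}
Take any smooth choice of Hamiltonians. By Lemma \ref{identities} the flow is locally $\del_t \hF = dd^c_J (\log (\nu / \mu_J) + W)$. Since $D_\lambda J = 0$ we may choose $\mu_J$ with $D_\lambda \mu_J = 0$. Lemma \ref{flat} then gives $D_\lambda \del_t \hF = dd^c_J (\Delta v + \del_\lambda W)$. On the other hand $D_\lambda \del_t \hF = dd^c_J \del_t v$ by (\ref{vardc}). So $\square v - \del_\lambda W$ is constant in space, and we absorb it into $v$.

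With two parameters $(s', \lambda)$ and Hamiltonians $u, v$, we have
\begin{align*}
\del_t \kappa = D_\lambda \del_t u - D_{s'} \del_t v = D_\lambda \Delta u - D_{s'} \Delta v = \nu^{-1} [D_\lambda, D_{s'}] \nu = 0. & \qedhere
\end{align*}
\end{proof}
\end{lemma}

By Lemma \ref{suspension}, $u$ is the Hamiltonian of translation in $s$. The proof above applies to it, as $u$ is multivalued only by the constant $a$. From now on we normalize the moment map along (\ref{twisted}) by
\begin{align} \label{uev}
\square u = W'.
\end{align}

The next estimates are independent of $W$. The scalar curvature computation is modelled on the twisted K\"ahler-Ricci flow (cf.\ \cite{CS}).

\begin{prop} \label{AB}
Put $R^W = R^\phi - p$. Along (\ref{twisted}) the minima of $\phi$ and $R^W$ are nondecreasing, and $R^W \geq - C/t$, where $C$ depends only on $n$ and the initial minimum of $\phi$. Moreover, for every function $v$,
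\begin{align} \label{measure}
\frac{d}{dt} \int v \, dV_{\hF} = \int (\square v - R^W v) \, dV_{\hF}, \qquad \square \left( \log \brs{ds}^2 - W \right) \leq 0.
\end{align}
\begin{proof}
By (\ref{linalg}), $\del_t \log \nu = \tr_{\omega_J} \del_t \hF$. As $dH = 0$, the curvature tensors of $\N^I$ and $\N^J$ are transposes of each other, so $\tr_{\omega_J} \rho_I = \tr_{\omega_I} \rho_J$. Lemma \ref{identities} therefore gives $\square \log (\nu / \mu_I) = p$. By (\ref{standard}), $\square \log (dV_g / \mu_I) = \frac13 \brs{H}^2 + p$. Hence $\square \phi = \frac16 \brs{H}^2$, as in the untwisted case (cf.\ \cite{AFSU}), and $\min \phi$ is nondecreasing.

The twisting adds $p$ to $\del_t \log dV_{\hF}$ and $-p$ to $\del_t \log \brs{ds}^2$, while $\square W = -p$. So (\ref{measure}) follows from (\ref{standard}) and (\ref{scalar}).

Next, the variation of $R^\phi$ when $g$ varies by $\chi$, with $H$ and $\phi$ fixed, is
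\begin{align*}
\dv_\phi \dv_\phi \chi - \Delta_\phi \tr \chi - \IP{\chi, E}.
\end{align*}
The fields $\N s$ and $\N r$ are symplectic by Lemma \ref{suspension}, so $\Delta_\phi s = \Delta_\phi r = 0$. They are also orthogonal and of equal length, and it follows that $\dv_\phi \chi = dp$. Thus by (\ref{scalar})
\begin{align*}
\square R^\phi = 2 \brs{E}^2 + \tfrac12 \brs{\dv_\phi H}^2 - \Delta_\phi p - \IP{\chi, E}.
\end{align*}
Put $V = \theta_I^\sharp - \N \phi$, so that $\Delta = \Delta_\phi - V$ and $\del_t g = - 2 E - L_V g + \chi$. Since $\Delta s = \Delta r = 0$ we have $Vs = Vr = 0$. Hence $L_V \chi = 0$ and $V p = - \frac12 \IP{\chi, L_V g}$. From $\del_t p = - \frac12 \IP{\chi, \del_t g}$ we now obtain
\begin{align*}
\square p = \IP{\chi, E} - \tfrac12 \brs{\chi}^2 - \Delta_\phi p.
\end{align*}
Subtracting,
\begin{align*}
\square R^W = 2 \brs{E - \tfrac12 \chi}^2 + \tfrac12 \brs{\dv_\phi H}^2.
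\end{align*}
By Lemma \ref{identities}, $R^W = \tr (E - \frac12 \chi) + \frac12 (\dv_\phi H)_{jk} b^{jk}$, and $\brs{b}$ is bounded because $\phi$ is. So $\square R^W \geq C^{-1} (R^W)^2$, and the maximum principle finishes the proof.
\end{proof}
\end{prop}

\begin{prop} \label{twistedexistence}
Let $T \leq 1$ be less than the existence time of the untwisted flow of a suspension. Then for every $W$ the solution of (\ref{twisted}) exists on $[0,T]$.
\begin{proof}
We adapt the proof of Theorem \ref{existence}. Suppose the maximal interval is $[0,T')$ with $T' \leq T$. Constants may depend on $W$. By Proposition \ref{AB}, $\brs{\phi}$ and $\brs{ds}^2$ are bounded, hence so is $\brs{\chi}_g$, and $R^W \geq -C$. With the twisting, (\ref{nuev}) gives $\del_t \log \nu \leq - R^W$. So $dV_g \leq dV_{\hF} \leq C dV_h$ for a K\"ahler background $h$.

Choose K\"ahler forms $\tilde\omega_t$, $t \in [0,T]$, in the Aeppli classes of the flow. We use the reduction $\omega_t = \tilde\omega_t + \delb \beta + \del \bar\beta + dd^c f$ of \cite{SBI} and \cite[\S 2]{SK}. The twisting adds $W$ to the equation for $f$ and leaves the equation for $\beta$ unchanged. So the formulas of \cite[\S 2]{SK} become
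\begin{align*}
\square \brs{\beta}^2 \leq C \brs{\chi} \brs{\beta}^2, \qquad \square f = \tr_\omega \tilde\omega + \log (dV_g / dV_{\tilde\omega}) + O(1).
\end{align*}
Thus $\brs{\beta}$ is bounded, and $C^{-1} \Lambda - C \leq \square f \leq C \Lambda + C$ with $\Lambda = \tr_g h$. By (\ref{standard}), $\square \log \Lambda \leq C \Lambda + C$. The maximum principle gives $f \geq -C$, and $\Lambda \leq C e^{Af}$ for large $A$.

By (\ref{mass}), $\int \Lambda \, dV_{\hF}$ is bounded. Then (\ref{measure}) and Gronwall's inequality bound $\int (f + C) \, dV_{\hF}$. As $dV_{\hF} \leq C dV_h$ and the symplectic volume is bounded below, Proposition \ref{tools}(1) bounds $\bar f$, and hence every $L^p$ norm of $\Lambda$. Proposition \ref{tools}(2) bounds $\Lambda$. So $g$ is uniformly equivalent to $h$ and $b$ is bounded.

Theorem \ref{regularity} is proved in \cite{JS} by a Calabi estimate for the generalized metric built from $(g,b)$. The twisting adds to the evolution of that metric a smooth function of the point and of $(g,b)$. This contributes only error terms of the size of those coming from the background $h$, so all derivatives are bounded here too. The solution therefore extends past $T'$, a contradiction.
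\end{proof}
\end{prop}

\subsection{Estimates for large twisting} \label{large}

Fix a suspension $(\hF, u)$ with $\EE = 0$, and $0 < \eps < \frac1{20}$. Choose a smooth function $w \geq 0$ of period one with
\begin{align*}
w = 0 \text{ on } [-\eps,\eps], \qquad w' > 0 \text{ on } (\eps, 2\eps), \qquad w' < 0 \text{ on } (2\eps, 1-\eps).
\end{align*}
For small $\delta > 0$ put $N = \delta^{-2}$. Define $\Sh_\delta \hF$ using a translation invariant volume form. It is a suspension, and we choose its moment map to tend to $u$ as $\delta \to 0$. For $\lambda \in [0,1]$ and $t \in [0,\delta]$ let
\begin{align*}
(\hF^\lambda_t, u^\lambda_t)
\end{align*}
be the solution of (\ref{twisted}), (\ref{uev}) with initial value $\Sh_\delta \hF$ and $W = \lambda N w$. It exists by Proposition \ref{twistedexistence}. For $\lambda = 0$ it converges smoothly to $(\hF, u)$ as $\delta \to 0$. By Lemma \ref{linearized} the Hamiltonian $v$ in the direction $\lambda$ solves $\square v = N w$ with zero initial value.

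Below, $o(1)$ denotes a quantity which tends to zero as $\delta \to 0$ with $\eps$ fixed, uniformly in $t$, $\lambda$ and the point. Constants $C$ are independent of $\eps$, provided $\delta$ is small in terms of $\eps$. All estimates are uniform over compact families of suspensions. By Proposition \ref{AB}, $\phi \geq -C$ throughout. We first show that the slice $s = 0$ hardly moves.

\begin{lemma} \label{pin}
On $\{ \brs{s} \leq \eps/2 \}$ one has $\brs{v} + \brs{\N v} = o(1)$. Moreover
\begin{align*}
u^\lambda_t(\cdot, 0) = u(\cdot, 0) + o(1), \qquad \EE(\hF^\lambda_t) = o(1), \qquad |u^\lambda_t| \leq C \text{ on } M \times [0,1].
\end{align*}
\begin{proof}
By (\ref{measure}), $\brs{ds}^2 \leq C_0$ on $\{ \brs{s} \leq \eps \}$, where $w$ vanishes. Everywhere $0 \leq v \leq \delta^{-1} \sup w$. So the maximum principle on this strip gives
\begin{align*}
v \leq \frac{\sup w}{\delta} \, e^{C_0 t / \delta} \, \frac{\cosh (s / \sqrt\delta)}{\cosh (\eps / \sqrt\delta)},
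\end{align*}
which is $o(1)$ for $\brs{s} \leq 3\eps/4$. Let $\eta(s)$ be a cutoff supported in $\brs{s} < 3\eps/4$ and equal to one for $\brs{s} \leq \eps/2$. By (\ref{standard}) and the bound on $\brs{ds}$, $\eta^2 \brs{\N v}^2 + C(\eps) v^2$ is a subsolution of $\square$ on the strip. This proves the first claim.

Apply Lemma \ref{linearized} to $\lambda$ and translation in $s$. Since $\kappa = 0$ at $t = 0$,
\begin{align*}
\del_\lambda u^\lambda_t = \del_s v + X_v u^\lambda_t.
\end{align*}
Lemma \ref{flat}, applied to the slices, then gives $\del_\lambda m = \del_s \IP{v}_{F_s}$. So $\EE(\hF^\lambda_t)$ is independent of $\lambda$, and is $o(1)$. Also $X_v u = - X_u v$, and $\brs{X_u} = |(J - I) F_s^{-1} du_s| \leq 2 \sqrt{\del_s u}$ for any suspension. Hence
\begin{align*}
|\del_\lambda u^\lambda_t| \leq 3 \brs{\N v} \, (\del_s u^\lambda_t)^{1/2}.
\end{align*}
As $\int_0^1 \del_s u^\lambda_t \, ds = a$, we get $\int_{-\eps/2}^{\eps/2} |u^\lambda_t - u| \, ds = o(1)$ at every point of $M$. Since $u^\lambda_t$ increases in $s$ and $u$ is continuous, this gives convergence at $s = 0$. The last claim follows from monotonicity.
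\end{proof}
\end{lemma}

Next, the flow removes almost all the volume away from this slice.

\begin{lemma} \label{thin}
For some $t \in [\delta/2, \delta]$, the suspension $\hF^1_t$ satisfies $m(1 - 3\eps) - m(3\eps) = o(1)$.
\begin{proof}
Write $u = u^1_t$. By (\ref{uev}) and $\IP{du,ds} = 1$,
\begin{align*}
\square (u w') = N (w')^2 - 2 w'' - u w''' \brs{ds}^2.
\end{align*}
Taking $s \in [0,1]$, we regard $u w'$ as a smooth function on $\hM$, and insert it in (\ref{measure}). The integrals of $1$, $\brs{ds}^2$ and $R^W$ against $dV_{\hF}$ are cohomological, by Lemma \ref{suspension} and (\ref{measure}). Since $R^W \geq -C/t$, it follows that $\int |R^W| \, dV_{\hF} \leq C/t$. As $u$ is bounded, integrating in time gives
\begin{align*}
N \int_{\delta/2}^\delta \int (w')^2 \, dV_{\hF} \, dt \leq C(\eps).
\end{align*}
Now $N \delta \to \infty$ and $w' \neq 0$ on $[3\eps, 1 - 3\eps]$. So the volume of this region is $o(1)$ at some time. By Lemma \ref{monotone} that volume is $m(1-3\eps) - m(3\eps)$ times the volume of a slice.
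\end{proof}
\end{lemma}

We can now prove the central inequality. When $\sigma = 0$ it expresses the convexity in $s$ of a K\"ahler potential whose values at $s = 0$ and $s = 1$ differ by the constant $\EE$. Here no potential is available.

\begin{prop} \label{key}
Every suspension satisfies $u(x,s) \leq \EE + a s$.
\begin{proof}
Since $\int_s^{s+1} m = \EE + as$, after a translation and the addition of a constant it suffices to show that $\EE = 0$ implies $u(\cdot, 0) \leq 0$. Take $t$ as in Lemma \ref{thin}. In this proof $F_s$ and $m$ belong to $\hF^1_t$, and $U = u^1_t$.

The function $m$ is increasing and bounded on $[0,1]$, with integral $o(1)$. So Lemma \ref{thin} gives $\brs{m} \leq C \eps$ on $[3\eps, 1 - 3\eps]$. Let $s \in [\frac14, \frac34]$. Apply Lemma \ref{monotone} with $(s', s_0) = (0, 3\eps)$ and with $(s', s_0) = (1, 1 - 3\eps)$. Because $F_1 = F_0$, the two inequalities bound the same quantity from opposite sides:
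\begin{align*}
\brs{\IP{U_s}_{(1-\tau) F_s + \tau F_0}} \leq C \eps, \qquad 0 < \tau \leq \tfrac12.
\end{align*}
This mean is a polynomial of degree at most $n$ in $\tau$. So the bound holds at $\tau = 1$ with a larger constant, that is $|\IP{U_s}_{F_0}| \leq C \eps$.

We have no bound on $F_0$, so we replace it by a controlled form. Let $F^\lambda$ be the slice $s = 0$ of $\hF^\lambda_t$. Then $F^1 = F_0$, while $F^0$ converges smoothly as $\delta \to 0$. Integration by parts and Lemmas \ref{gradient} and \ref{pin} give
\begin{align*}
\brs{\del_\lambda \IP{U_s}_{F^\lambda}} = \brs{\IP{U_s \tr_{F^\lambda} dd^c_J v}_{F^\lambda}} \leq C \sup_{M \times \{0\}} \brs{\N v} \, \IP{\del_s U}_{F^\lambda}^{1/2}.
\end{align*}
The integral of the right side over $s \in [0,1]$ is $o(1)$. Hence $\int_{1/4}^{3/4} |\IP{U_s}_{F^0}| \, ds \leq C \eps$. By monotonicity $|\IP{U_s}_{F^0}| \leq C \eps$ on $[\frac13, \frac23]$, and so $\int_{1/3}^{2/3} \IP{\del_s U}_{F^0} ds \leq C \eps$. Lemma \ref{gradient} and the Poincar\'e inequality for $F^0$ now yield
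\begin{align*}
\int_{1/3}^{2/3} \IP{\brs{U_s}}_{F^0} ds \leq C \sqrt\eps.
\end{align*}
But $U_s \geq U_0 = u(\cdot, 0) + o(1)$ for $s \geq 0$, by Lemma \ref{pin}. Letting $\delta \to 0$ and then $\eps \to 0$ shows that the positive part of $u(\cdot,0)$ has integral zero.
\end{proof}
\end{prop}

Applying this to the evolving suspensions turns it into an upper bound on most of $\hM$.

\begin{prop} \label{onesided}
For $\delta$ small, $u^1_\delta \leq C \eps$ on $M \times [0, 1 - 3\eps]$.
\begin{proof}
Put $e = (3a + 1) \eps$. By Lemma \ref{pin} and Proposition \ref{key}, $u^1_t \leq e$ for $s \leq 3\eps$ and all $t$. On the strip $3 \eps \leq s \leq 1 - 2\eps$ let
\begin{align*}
\zeta = 1 - 2\eps - s, \qquad Z = (u^1_t - e) \zeta.
\end{align*}
Then $Z \leq 0$ on the sides of the strip and $Z \leq C \zeta$ inside it. As $w'$ is strictly negative there,
\begin{align*}
\square Z = N w' \zeta + 2 \leq - c_\eps N Z + 2
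\end{align*}
for some $c_\eps > 0$. By the maximum principle $Z \leq C e^{- c_\eps N t} + 2 / (c_\eps N)$, which is $o(1)$ at $t = \delta$. Since $\zeta \geq \eps$ for $s \leq 1 - 3\eps$, the result follows.
\end{proof}
\end{prop}

\section{Proof of Theorem \ref{main}} \label{proof}

For a smooth loop $F_s$, $s \in \mathbb R / \mathbb Z$, in a generalized K\"ahler class, with Hamiltonian $u$, put
\begin{align*}
\ell = \int_0^1 \Big( \sup_M u_s - \IP{u_s}_{F_s} \Big) ds.
\end{align*}
This is a one-sided Hofer length. It depends neither on the normalization of $u$ nor on the parametrization. We show that $\ell$ can be made small, and then that the flow contracts loops with small $\ell$.

\begin{prop} \label{short}
Consider a smooth family of loops in a class $\HH$, parametrized by a compact manifold. There are a constant $L$ and a compact set $\mathcal C \subset \HH$ with the following property. For every $\eps > 0$ the family is smoothly homotopic to a family of loops with $F_0 \in \mathcal C$, $\osc_M u_s \leq L$ and $\ell \leq \eps$.
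\begin{proof}
Suspend the family and use the construction of \S \ref{large}. The slices of $\RR_{\delta'} \Sh_{\delta'} \hF$ for $\delta' \in [0,\delta]$, followed by those of $\hF^\lambda_\delta$ for $\lambda \in [0,1]$, give a homotopy inside $\HH$. By Lemma \ref{pin} and Proposition \ref{onesided} the final loops have $\osc u_s \leq C$ and $\ell \leq C \eps$.

Their base points are joined to those of $\RR_\delta \Sh_\delta \hF$ by the slices $s = 0$ of $\hF^\lambda_\delta$. These paths have Hamiltonian $v = o(1)$, so conjugating by them and reparametrizing preserves both bounds. The new base points lie in the compact set of slices of $\RR_{\delta'} \Sh_{\delta'} \hF$, $\delta' \in [0,\delta_0]$, where $\delta_0$ is fixed.
\end{proof}
\end{prop}

Now fix $T \leq 1$ less than the existence time of (\ref{GKRF}) on $\HH$, given by Theorem \ref{existence}. For a loop $F_s$ write $F_s(t) = \RR_t F_s$. By Lemma \ref{linearized} the Hamiltonian $u_s(t)$ of this loop solves $\square u_s = 0$ along the flow $F_s(t)$ on $M$.

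\begin{lemma} \label{conserved}
For every smooth loop, $\int_0^1 \IP{u_s(t)}_{F_s(t)} ds$ is independent of $t \in [0,T]$.
\begin{proof}
Let $D(t)$ be the value at time $t$ minus the value at time zero. This does not depend on the normalization of $u_s(0)$. Normalizing by $\sup_M u_s(0) = 0$, the maximum principle gives $D(t) \leq \ell$.

Next, $D(t)$ is invariant under smooth homotopy. Indeed, give both Hamiltonians of a homotopy mean zero at $t = 0$. By Lemma \ref{flat}, $\kappa = 0$ at that time, and hence at all times by Lemma \ref{linearized}. So $\del_\lambda \IP{u}_F = \del_s \IP{v}_F$, whose integral over $s$ vanishes.

Proposition \ref{short} now gives $D(t) \leq 0$. Applying this to the reversed loop gives $D(t) = 0$.
\end{proof}
\end{lemma}

\begin{prop} \label{smoothing}
Given $L$, a compact set $\mathcal C \subset \HH$, $j \in \mathbb N$ and $\eta > 0$, there is $\eps > 0$ such that every smooth loop with $F_0 \in \mathcal C$, $\osc_M u_s \leq L$ and $\ell \leq \eps$ satisfies
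\begin{align*}
\| F_s(T) - F_0(T) \|_{C^j} \leq \eta \qquad \text{for all } s.
\end{align*}
\begin{proof}
Normalize by $\sup_M u_s(0) = 0$. Then $-L \leq u_s(t) \leq 0$, and by Lemma \ref{conserved}
\begin{align} \label{L1}
\int_0^1 q(s) \, ds = T \ell, \qquad q(s) := \int_0^T \IP{\brs{u_s(t)}}_{F_s(t)} dt.
\end{align}
By (\ref{standard}), $t \brs{\N u_s}^2 + u_s^2$ is a subsolution of $\square$, so $t \brs{\N u_s}^2 \leq L^2$.

We use a continuity argument in $s$ on shrinking time intervals (compare the continuity method in \cite{AFSU}). Put $t_s = (1 + s) T / 4$. Call $s \in [0,1]$ \emph{good} if $\brs{F_s(t) - F_0(t)}_h \leq \eta$ for all $t \in [t_s, T]$. The flows $F_0(t)$ form a compact family. So we may take $\eta$ so small that Theorem \ref{regularity} applies on $[t_s,T]$, with a uniform constant, whenever $s$ is good. It controls the derivatives of $g$ at the scale $(t - t_s)^{1/2}$, and those of $J$ as well, since $\N^J J = 0$.

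For good $s$ we apply interior parabolic estimates in two ways: to the bounded one-form $du_s$, and to $u_s$ in terms of its $L^1$ norm. Since $\del_s F = dd^c_J u_s$, this gives for every $d > 0$
\begin{align*}
\brs{\del_s F_s(t)}_h &\leq C (t - t_s)^{-1/2} && \text{for } t > t_s,\\
\| \del_s F_s(t) \|_{C^j} &\leq C(j,d) \, q(s) && \text{for } t \geq t_s + d T / 4.
\end{align*}
Suppose that all $s \leq s_*$ are good, and let $t \geq t_{s_*}$. Use the first estimate for $s \geq s_* - d$ and the second for $s \leq s_* - d$. By (\ref{L1}),
\begin{align*}
\brs{F_{s_*}(t) - F_0(t)}_h \leq C \sqrt d + C(j,d) \, \ell.
\end{align*}
Choose $d$ and then $\eps$ to make this at most $\eta/2$. As $t_s$ increases and the flow depends continuously on $s$, all $s$ slightly larger than $s_*$ are then good. The good set is closed and contains $0$, so every $s$ is good. Integrating the second estimate at $t = T$, and decreasing $\eps$, finishes the proof.
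\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\HH$ be a class. By Lemma \ref{manifold} it is a connected metrizable Fr\'echet manifold, hence an absolute neighborhood retract. By \cite{Palais} it suffices to show that $\pi_{k+1}(\HH) = 0$ for all $k \geq 0$.

Consider a smooth family of loops in $\HH$ parametrized by $S^k$. For small $T > 0$ it is homotopic to its image under $\RR_T \Sh_T$. Apply Proposition \ref{short} to its image under $\Sh_T$, and then apply $\RR_T$. By Proposition \ref{smoothing}, the original family is homotopic in $\HH$ to families of loops arbitrarily $C^\infty$-close to their base points, and these base points stay in a fixed compact set. In an absolute neighborhood retract sufficiently close maps are homotopic. So the family is homotopic to a family of constant loops.

Now let the family consist of based loops, representing an element of $\pi_k(\Omega \HH) = \pi_{k+1}(\HH)$. Evaluating the homotopy at $s = 0$ shows that the resulting map $S^k \to \HH$ is null-homotopic. So the family is null-homotopic in the free loop space. For $k = 0$ this says that every loop is freely null-homotopic. For $k \geq 1$, $\pi_k(\Omega \HH)$ injects into $\pi_k$ of the free loop space, because the evaluation fibration has a section. In both cases the element is trivial.
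\end{proof}

\begin{proof}[Proof of Corollary \ref{fano}]
Consider a map of $S^k$, $k \geq 1$, into the union, and write the classes as $4 \pi \tau c_1$. Let $\tau_0 > 0$ be the minimum of $\tau$. By Theorem \ref{existence} we may flow each structure for time $\tau - \tau_0$. This deforms the map into $\GK_{\sigma, 4\pi\tau_0 c_1}$. Its image is connected, so it lies in one class, where it contracts by Theorem \ref{main}. If $b_2 = 1$, the union contains every structure of symplectic type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mabuchi}]
Any two smooth paths in a class with the same endpoints are smoothly homotopic with fixed endpoints. So the integral of a closed one-form depends only on the endpoints. The same holds for the diffeomorphism generated by $X_{u_s}$, since $[D_\lambda, D_s] = 0$ by Lemma \ref{flat}.
\end{proof}

\end{document}
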